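\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathcal]{euscript}

\newcommand{\veps}{\varepsilon}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frso}{\mathfrak{so}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\TRI}{\mathrm{Tri}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
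\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Type III gradings on real Lie algebras of type $D_4$]
{Type III gradings on the simple real Lie algebras of type $D_4$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 17B70; Secondary 17B25, 17A75}
\keywords{Graded algebra, real simple Lie algebra, Cayley algebra, twisted composition, triality}

\begin{abstract}
We give a short proof of the classification, due to Elduque and Kochetov, of the group gradings
that involve triality on the simple Lie algebras of type $D_4$ over a real closed field.
It covers $G$-gradings up to isomorphism and fine gradings up to equivalence, and it uses only
the principle of triality and standard facts about Cayley algebras.
\end{abstract}

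\maketitle

\section{Introduction}

Let $G$ be an abelian group. An algebra $\cU$ is \emph{$G$-graded} if it is written as
$\cU=\bigoplus_{g\in G}\cU_g$ with $\cU_g\cU_{g'}\subset\cU_{gg'}$. The elements $g$ with
$\cU_g\ne0$ form the \emph{support}. One seeks to classify the $G$-gradings on a given algebra up
to isomorphism, and its fine gradings up to equivalence; the monograph \cite{EK13} is a general
reference. Throughout, algebras are finite-dimensional, $\FF$ is a real closed field (for instance
$\RR$), and $\KK=\FF[\bi]$ is its algebraic closure.

For the real forms of the classical simple Lie algebras other than $D_4$, the $G$-gradings were
determined in \cite{BKR18} by means of matrix algebras with involution. Type $D_4$ is special
because the outer automorphism group of $\frso_8(\KK)$ is $S_3$. A $G$-grading on an $\FF$-form of
$\frso_8(\KK)$ makes the characters of $G$ act on $\frso_8(\KK)$, and the grading has
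\emph{Type I, II or III} according as their image in $S_3$ has order $1$, $2$ or $3$.
The first two types reduce to matrix algebras (see \cite[\S4]{EK18} and \cite{EKR22}) and are not
discussed here. Over algebraically closed fields, Type~III was treated in \cite{DMV10,Eld10,EK15}.

Over $\FF$, the Type~III gradings were classified by Elduque and Kochetov; this is the main result
of \cite{EK18}. Such gradings exist only on $\frso_{7,1}(\FF)$ and $\frso_{5,3}(\FF)$, and each is
built from a graded Cayley algebra and an element of order $3$ in $G$. They fall into eleven
families, and three of them are fine, up to equivalence. The purpose of this paper is to give a
simpler proof of all this, both for the Lie algebras and for the associated twisted compositions.
Theorems~\ref{th:main} and~\ref{th:fine} below contain Theorems 26, 28, 29 and 35 of \cite{EK18}
(we use the numbering of the arXiv version).

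The proof in \cite{EK18} has three stages. We keep these stages but change the argument in each.

First, the grading is lifted from the Lie algebra to a twisted composition $V$. In \cite{EK18} this
goes through trialitarian algebras, the lifting theorem of \cite{EK15} (which rests on graded Brauer
groups) and Galois cohomology. Here the lift is the centralizer of one element in
$\Spin_8\rtimes S_3$, and a Frattini argument takes care of the real structure and of isomorphisms.

Second, one needs an idempotent in $V_e$. The difficulty is to show that $V_e\neq0$, which can fail
over $\KK$, and \cite{EK18} deduces this from the classification of gradings on the Albert algebra.
We observe that the quadratic form of $V$ is not hyperbolic. Hence some homogeneous vector is
nonisotropic, and its square is a nonisotropic vector in $V_e$.

Third, the idempotent yields a graded Cayley algebra, and one must see how this algebra depends on
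the idempotent. In \cite{EK18} the cases $\dim V_e=1,2,4,8$ are examined in turn, using the
classification of symmetric composition algebras and of order $3$ automorphisms of Okubo algebras.
Here the change of idempotent is effected by one explicit diagonal operator.

Several ingredients are known. The recovery of a Cayley algebra from an idempotent is
\cite[Theorem 36.24]{KMRT}; we use it in the form of the classical description of $\Spin_8/G_2$ as a
product of two spheres (see \cite{AG19}). Finding idempotents by solving a cubic equation is a device
from the theory of symmetric composition algebras \cite{EP96}, \cite[\S34]{KMRT}. For the compact
space $\Spin_8/G_2$, Eschenburg and Sakai \cite{ES25} identify the fixed points of triality with the
cube roots of unity and move between them by Moufang triples; Subsection~\ref{ss:iso} uses the same
computation in the graded setting. Section~\ref{s:Cayley} is a variant of the argument of
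\cite{Eld98}.

Section~\ref{s:prelim} fixes notation and states the facts we quote. Section~\ref{s:Cayley}
classifies the gradings on Cayley algebras over $\FF$. The lifting is done in Section~\ref{s:lifting},
and the gradings on twisted compositions are classified in Section~\ref{s:twisted}.
Section~\ref{s:Lie} returns to the Lie algebras and gives the final statements.

\section{Preliminaries}\label{s:prelim}

We denote the conjugation of $\KK$ over $\FF$ by $\lambda\mapsto\lambda^*$, and put
$\omega=(-1+\sqrt3\,\bi)/2$.

\subsection{Gradings and real forms}

Two $G$-gradings are \emph{isomorphic} if an isomorphism of the algebras maps each component onto
the component of the same degree. Two gradings are \emph{equivalent} if an isomorphism maps the
nonzero components of one onto those of the other, regardless of degrees. A homomorphism $G\to G'$
\emph{induces} a $G'$-grading from a $G$-grading, and a grading is \emph{fine} if it has no proper
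refinement. Every grading can be realized over its \emph{universal (abelian) group}, which is
generated by the support, and then all its coarsenings are induced by homomorphisms
\cite[Chapter~1]{EK13}.

Since supports are finite, we may and do assume that $G$ is finitely generated.
Let $\wh G=\Hom(G,\KK^\times)$. A $G$-grading on a $\KK$-algebra $\cU$ amounts to a homomorphism of
algebraic groups $\eta\colon\wh G\to\Aut(\cU)$, where $\eta(\chi)$ acts on $\cU_g$ as the scalar
$\chi(g)$. An $\FF$-form of $\cU$ is the fixed set $\cU^\sigma$ of an antilinear involutive
automorphism $\sigma$. The grading comes from $\cU^\sigma$ if and only if $\sigma$ preserves its
components, that is,
\begin{equation}\label{eq:real}
\sigma\eta(\chi)\sigma^{-1}=\eta(\chi^*)\quad\text{for all }\chi\in\wh G,
\qquad\text{where }\chi^*(g)=\chi(g)^*.
\end{equation}
We call such $(\sigma,\eta)$ a \emph{pair} on $\cU$. Thus the isomorphism classes of $G$-graded
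$\FF$-forms of $\cU$ are the conjugacy classes of pairs under $\Aut(\cU)$.

\subsection{Cayley algebras}\label{ss:Cayley}

For the following facts see \cite[Chapter~1]{SV00} and \cite[\S4.1]{EK13}.
Let $\cC$ be a Cayley algebra with norm $n$ and polar form $n(x,y)=n(x+y)-n(x)-n(y)$.
Put $\bar x=n(x,1)1-x$ and $\cC^0=1^\perp$. Then $x^2-n(x,1)x+n(x)1=0$, $n(x\bar y,1)=n(x,y)$, and
the Moufang identity $(ay)(xa)=a(yx)a$ holds. For the product $x\bullet y=\bar x\bar y$ we have
\begin{equation}\label{eq:para}
n(x\bullet y,z)=n(x,y\bullet z),\qquad (x\bullet y)\bullet x=n(x)y=x\bullet(y\bullet x).
\end{equation}
If $\mathcal B$ is a unital subalgebra on which $n$ is nondegenerate and $x\in\mathcal B^\perp$ is
nonisotropic, then $\mathcal B\oplus\mathcal Bx$ is again such a subalgebra, and its multiplication
is determined by $\mathcal B$ and $n(x)$ (Cayley--Dickson doubling). Over $\KK$ there is one Cayley
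algebra, which we call $\cO$. Over $\FF$ there are two: $\OO$, whose norm is positive definite, and
the split algebra $\OO_s$, whose norm is hyperbolic.

A basis $E_1,E_2,u_i,v_i$ (with $i$ modulo $3$) is \emph{good} if its nonzero products are
\begin{gather*}
E_1^2=E_1,\quad E_2^2=E_2,\quad E_1u_i=u_iE_2=u_i,\quad E_2v_i=v_iE_1=v_i,\\
u_iu_{i+1}=-u_{i+1}u_i=v_{i+2},\quad v_iv_{i+1}=-v_{i+1}v_i=u_{i+2},\\
u_iv_i=-E_1,\quad v_iu_i=-E_2.
\end{gather*}
If $E_1\neq0,1$ is an idempotent and $E_2=1-E_1$, then $\cC$ is split and $E_1\cC E_2$ has dimension
$3$. Any basis $u_1,u_2,u_3$ of $E_1\cC E_2$, after rescaling $u_3$, extends to a good basis with
these $E_1,E_2$.

\subsection{Twisted compositions and triality}\label{ss:triality}

Let $W=\cO\times\cO\times\cO$, regarded as a $\KK^3$-module, with the quadratic maps
\[
Q(x)=\bigl(n(x_1),n(x_2),n(x_3)\bigr),\qquad
\beta(x)=(x_2\bullet x_3,\ x_3\bullet x_1,\ x_1\bullet x_2).
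\]
Let $\wh A$ be the group of linear or antilinear bijections of $W$ that commute with $\beta$ and
permute the three factors, preserving their norms (up to conjugation, in the antilinear case).
Let $\pi\colon\wh A\to S_3$ record the permutation, and let $A$ be the subgroup of linear maps.
By \eqref{eq:para}, the kernel of $\pi$ in $A$ is the group $\TRI$ of triples $(f_1,f_2,f_3)$ of
isometries of $\cO$ with $f_1(x\bullet y)=f_2(x)\bullet f_3(y)$. The maps
\[
\theta(x)=(x_2,x_3,x_1),\qquad \tau(x)=(\bar x_1,\bar x_3,\bar x_2)
\]
generate a subgroup $S\simeq S_3$ of $A$, and $A=\TRI\rtimes S$. Linear and antilinear automorphisms
of $\cO$ act diagonally on $W$; they belong to $\wh A$ and commute with $S$. By the Moufang identity,
every $a\in\cO$ of norm $1$ gives an element $m_a\in\TRI$:
\[
m_a(x)=(\bar ax_1\bar a,\ x_2a,\ ax_3).
\]

We use the principle of triality in the following form (see \cite[\S\S35, 45]{KMRT}).
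\emph{The group $\TRI$ is isomorphic to $\Spin_8$. Each of the three projections maps its Lie algebra
$\frg$ isomorphically onto $\frso(\cO,n)$. The homomorphism $\Ad\colon A\to\Aut(\frg)$ is surjective,
with kernel}
\[
Z=\{(z_1,z_2,z_3)\in\{\pm1\}^3\mid z_1z_2z_3=1\},
\]
\emph{and it identifies $A/\TRI=S_3$ with the outer automorphism group of $\frg$.}

Since $\wh A$ contains antilinear maps, it follows that $\wh A/Z$ is the group of all linear and
antilinear automorphisms of $\frg$. We regard $\pi$ as defined on this group too.
Note that $A$ preserves the quadratic form $q(x)=n(x_1)+n(x_2)+n(x_3)$, and that
\begin{equation}\label{eq:det}
\det\nolimits_W f=\sgn\pi(f)\quad\text{for all }f\in A,
\end{equation}
because $\TRI$ is connected, $\det\theta=1$ and $\det\tau=-1$.

Up to isomorphism, $(W,\KK^3,\beta,Q)$ is the only twisted composition of rank $8$ over $\KK$
\cite[\S36]{KMRT}. So the twisted compositions of rank $8$ over $\FF$ are the spaces $V=W^\sigma$ for
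antilinear involutions $\sigma\in\wh A$, and the reader may take this as the definition.
The $G$-graded ones are given by the pairs $(\sigma,\eta)$ with $\eta\colon\wh G\to A$, up to
conjugation by $A$.

A pair on $W$ or on $\frg$ has \emph{Type III} if $\pi\eta(\wh G)=A_3$. In that case $\pi\eta$ is a
character of $\wh G$ of order $3$, so there is a unique $h\in G$, of order $3$, such that
\begin{equation}\label{eq:h}
\pi\eta(\chi)=\pi(\theta)^k\quad\text{whenever }\chi(h)=\omega^k.
\end{equation}
The subgroup $H=\langle h\rangle$ is the annihilator of $\ker\pi\eta$, so it depends only on the
isomorphism class of the pair. As $\chi^*(h)=\chi(h)^{-1}$, equation~\eqref{eq:real} shows that
$\pi(\sigma)$ inverts $A_3$. Hence \emph{$\pi(\sigma)$ is a transposition}. For a pair on $W$, this
says that $V$ is a twisted composition over the cubic algebra $(\KK^3)^\sigma\simeq\FF\times\KK$.

\section{Gradings on real Cayley algebras}\label{s:Cayley}

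There are two constructions.
\begin{itemize}
\item Let $\gamma=(g_1,g_2,g_3)\in G^3$ with $g_1g_2g_3=e$. The grading $\Gamma(\gamma)$ on $\OO_s$ is
defined on a good basis by $\deg E_1=\deg E_2=e$, $\deg u_i=g_i$ and $\deg v_i=g_i^{-1}$.
We write $\gamma\sim\gamma'$ if $\gamma'$ is a permutation of $\gamma$ or of
$(g_1^{-1},g_2^{-1},g_3^{-1})$.

\item Let $T\subset G$ be an elementary abelian $2$-group with basis $t_1,\dots,t_r$, where
$0\le r\le3$, and let $\mu\colon T\to\{\pm1\}$ be a homomorphism. Place the positive definite unital
composition algebra of dimension $2^{3-r}$ in degree $e$, and double it $r$ times by elements $x_i$
of degree $t_i$ and norm $\mu(t_i)$. This gives a grading $\Gamma(T,\mu)$ with support $T$, in which
$n$ is definite of sign $\mu(t)$ on the component of degree $t$. The algebra is $\OO$ if $\mu=1$, and
$\OO_s$ otherwise.
\end{itemize}

\begin{proposition}\label{pr:Cayley}
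Let $\cC$ be a $G$-graded Cayley algebra over $\FF$.
\begin{enumerate}
\item If $\cC_e$ contains an idempotent $E_1\ne0,1$, then the grading is $\Gamma(\gamma)$ for some
$\gamma$, relative to a good basis that begins with $E_1$, $1-E_1$.
\item Otherwise, the grading is isomorphic to $\Gamma(T,\mu)$ for a unique $(T,\mu)$.
\item $\Gamma(\gamma)\simeq\Gamma(\gamma')$ if and only if $\gamma\sim\gamma'$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The subspace $E_1\cC E_2$ is graded. Extend a homogeneous basis of it to a good basis, and read
off the degrees from the multiplication table.

(2) Automorphisms fix $1$ and preserve $n$. So $1\in\cC_e$, the subspaces $\cC_g$ and $\cC_{g'}$ are
orthogonal unless $gg'=e$, and $\cC_g$ is dual to $\cC_{g^{-1}}$. Suppose that $0\ne x\in\cC_g$ is
isotropic, and take $y\in\cC_{g^{-1}}$ with $n(x,y)=1$. Then $x\bar y\in\cC_e$ has trace $1$ and norm
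$0$, so it is an idempotent other than $0$ and $1$, contrary to the hypothesis.

Hence all nonzero homogeneous elements are nonisotropic, and multiplication by any of them is
bijective. It follows that the support $T$ is an elementary abelian $2$-group and that
$\dim\cC_t=8/|T|$ for $t\in T$. The norm is definite on $\cC_t$, and its sign $\mu(t)$ is
multiplicative in $t$. Given any basis $t_1,\dots,t_r$ of $T$, choose $x_i\in\cC_{t_i}$ of norm
$\mu(t_i)$. Each $x_i$ is orthogonal to the components with degrees in
$\langle t_1,\dots,t_{i-1}\rangle$, so $\cC$ is obtained from $\cC_e$ by doubling, as above.
Clearly $T$ and $\mu$ are invariants.

(3) Permuting the indices of the $u_i$ and $v_i$, and multiplying these vectors by the sign of the
permutation, is an automorphism. So is the exchange $E_1\leftrightarrow E_2$, $u_i\leftrightarrow v_i$.
Conversely, if the gradings are isomorphic, then comparing the dimensions of the components gives
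$g_i'=g_i^{\pm1}$ after a permutation. Inverting $\gamma'$ if necessary, we may assume that at least
two exponents are $+1$. Then $\gamma'=\gamma$, since both triples have product $e$.
\end{proof}

Since $\Aut(\cO)\to\Aut(\Der\cO)$ is an isomorphism of algebraic groups, Proposition~\ref{pr:Cayley}
also classifies the $G$-gradings on the simple Lie algebras of type $G_2$ over $\FF$.

\section{Lifting Type III gradings from $\frg$ to $W$}\label{s:lifting}

Let $D$ be a closed abelian subgroup of $\Aut(\frg)$ with $\pi(D)=A_3$. By a \emph{lift} of $D$ we
mean a subgroup of $A$ that $\Ad$ maps bijectively onto $D$.

\begin{lemma}\label{le:Frattini}
Lifts of $D$ exist, they are closed, and $Z$ permutes them simply transitively by conjugation.
Consequently, if a linear or antilinear automorphism $a$ of $\frg$ conjugates $D$ to $D'$, and $\wt D$,
$\wt D'$ are lifts of $D$, $D'$, then exactly one preimage of $a$ in $\wh A$ conjugates $\wt D$ to $\wt D'$.
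\end{lemma}

\begin{proof}
Let $B=\Ad^{-1}(D)\subset A$ and fix $b\in B$ with $\pi(b)\ne1$. Conjugation by $b$ permutes the three
nontrivial elements of $Z$ cyclically. So the four elements $zbz^{-1}$, $z\in Z$, are distinct, and
they fill the coset $Zb$. For any $c\in B$ we have $cbc^{-1}\in Zb$, because $D$ is abelian.
Hence exactly one element of $Zc$ commutes with $b$. This says that the centralizer $C_B(b)$ is a lift.

Any lift is abelian and contains exactly one element $zbz^{-1}$ of $Zb$. It is therefore contained in
the lift $zC_B(b)z^{-1}$, and equal to it. The last assertion follows, since the preimages of $a$ form
a coset of $Z$ and each of them conjugates $\wt D$ to a lift of $D'$.
\end{proof}

\begin{proposition}\label{pr:lifting}
The map $(\sigma,\eta)\mapsto(\Ad\,\sigma,\Ad\circ\eta)$ induces a bijection from the isomorphism
classes of Type~III pairs on $W$ onto those on $\frg$.
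\end{proposition}

\begin{proof}
Let $(s,\eta_0)$ be a Type~III pair on $\frg$, and let $\wt D$ be a lift of $D=\eta_0(\wh G)$.
In characteristic $0$ the bijection $\wt D\to D$ is an isomorphism of algebraic groups, so $\eta_0$
lifts to $\eta\colon\wh G\to\wt D$. By \eqref{eq:real}, $s$ normalizes $D$. Let $\sigma$ be the
preimage of $s$ that normalizes $\wt D$. Then $\sigma^2$ is a preimage of $1$ that normalizes $\wt D$,
so $\sigma^2=1$. The two sides of \eqref{eq:real} lie in $\wt D$ and have the same image in $D$, so
they are equal. This proves surjectivity.

If $(\sigma,\eta)$ is a Type~III pair on $W$, then $\eta(\wh G)$ is abelian and contains an element
that commutes with no nontrivial element of $Z$. So $\eta(\wh G)$ is a lift of its image.
Suppose that $a\in\Aut(\frg)$ conjugates the image of another such pair $(\sigma',\eta')$ to the image
of $(\sigma,\eta)$. Let $\varphi$ be the preimage of $a$ that conjugates $\eta'(\wh G)$ to
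$\eta(\wh G)$. Then $\varphi\eta'(\chi)\varphi^{-1}=\eta(\chi)$, as $\Ad$ is injective on $\eta(\wh G)$.
Also $\varphi\sigma'\varphi^{-1}=\sigma$, as both are preimages of $\Ad\,\sigma$ that normalize
$\eta(\wh G)$.
\end{proof}

\section{Type III gradings on twisted compositions}\label{s:twisted}

\subsection{Cayley gradings}

Let $\Gamma_\cC$ be a $G$-grading on a Cayley algebra $\cC$ over $\FF$. Identifying $\cC\otimes\KK$
with $\cO$, we describe it by a pair $(\iota,\eta_\cC)$ on $\cO$. For $h\in G$ of order $3$, put
\begin{equation}\label{eq:model}
\sigma=\iota\tau,\qquad \eta(\chi)=\eta_\cC(\chi)\theta^k\quad\text{where }\chi(h)=\omega^k.
\end{equation}
Since $\tau\theta\tau=\theta^{-1}$, this is a Type~III pair on $W$. The resulting grading on
$V=W^\sigma$ is the \emph{Cayley grading} $\Gamma(\Gamma_\cC,h)$ of \cite{EK18}.

To see its components, let $\xi=(1,\omega,\omega^2)$ and write $x\xi^j=(x,\omega^jx,\omega^{2j}x)$
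for $x\in\cO$. Then $\theta(x\xi^j)=\omega^jx\xi^j$ and $\sigma(x\xi^j)=\iota(\bar x)\xi^j$, so
\begin{equation}\label{eq:components}
V_g=\bigoplus_{j=0}^2(\FF1\oplus\bi\,\cC^0)_{gh^{-j}}\,\xi^j.
\end{equation}
In particular, $V_e$ contains $\one=(1,1,1)$.

\subsection{Reduction to Cayley gradings}

Call $\veps\in W$ a \emph{unit idempotent} if $\beta(\veps)=\veps$ and $Q(\veps)=(1,1,1)$.
An example is $\one$.

\begin{lemma}\label{le:orbit}
The group $\TRI$ acts transitively on the unit idempotents. Every element of $\wh A$ that fixes $\one$
is uniquely a product $f\rho$, where $f$ is a linear or antilinear automorphism of $\cO$ and $\rho\in S$.
\end{lemma}

\begin{proof}
Applying $m_{\bar\veps_2}$ to a unit idempotent $\veps$, we may assume that $\veps_2=1$.
Then $\veps=(\bar c,1,c)$ with $n(c)=1$. The commutative associative algebra $\KK[c]$ contains an
element $b$ of norm $1$ with $b^3=\bar c$. Indeed, either $c=(\lambda,\lambda^{-1})$ in
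$\KK[c]\simeq\KK\times\KK$, and we take a cube root of $\lambda$, or $c=\pm1+\nu$ with $\nu^2=0$, and
we take $b=\pm1-\nu/3$. On $\KK[c]^3$, the element $(\theta^{-1}m_b\theta)\,m_{b^2}$ of $\TRI$ is
multiplication by $(b,b^{-2},b)(b^{-4},b^2,b^2)=(c,1,\bar c)$. So it sends $\veps$ to $\one$.

The group $S$ fixes $\one$, so it remains to consider an element $(f_1,f_2,f_3)$ of $\wh A$ that
preserves each factor and has $f_i(1)=1$. The $f_i$ commute with $x\mapsto\bar x$. Setting $x=1$ or
$y=1$ in $f_1(x\bullet y)=f_2(x)\bullet f_3(y)$ gives $f_1=f_2=f_3$, and the same equation then says
that this map is an automorphism of $\cO$.
\end{proof}

\begin{lemma}\label{le:idempotent}
For any Type~III pair $(\sigma,\eta)$ on $W$, the identity component of $V=W^\sigma$ contains a unit
idempotent.
\end{lemma}

\begin{proof}
We claim that the quadratic space $(V,q)$ over $\FF$ is not hyperbolic. Let $\iota\in\wh A$ be the
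conjugation with fixed space $\OO_s^3$. If $V$ were hyperbolic, it would be isometric to $\OO_s^3$, so
$\sigma=f\iota f^{-1}$ for a linear isometry $f$ of $(W,q)$. As $\det f=\pm1$, we would get
$\det(\sigma\iota)=\det f\cdot\det(\iota f^{-1}\iota)=1$. This contradicts \eqref{eq:det}, because
$\sigma\iota\in A$ and $\pi(\sigma\iota)$ is a transposition.

The components $V_g$ and $V_{g'}$ are orthogonal unless $gg'=e$, so the sum of the $V_g$ with
$g^2\ne e$ is hyperbolic. By the claim, $V_t\ne0$ for some $t$ with $t^2=e$. Since $q$ is nondegenerate
on $V_t$, there is $x\in V_t$ with $q(x)\neq0$. Each $\eta(\chi)$ sends $x$ to $\pm x$. Hence
$y=\beta(x)$ lies in $V_e$, and $Q(x)$ is fixed by $A_3$, so that $n(x_i)=q(x)/3$ for all $i$.
Therefore $n(y_i)=\lambda$ for all $i$, where $\lambda=q(x)^2/9\in\FF^\times$.

We look for the idempotent in the span of $y$ and $w=\beta(y)\in V_e$. By \eqref{eq:para}, the scalar
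$c=n(y_i,w_i)$ does not depend on $i$. It lies in $\FF$, since $3c=q(y,w)$. From \eqref{eq:para} and its
linearization we obtain
\begin{align*}
y_2\bullet w_3+w_2\bullet y_3&=y_2\bullet(y_1\bullet y_2)+(y_3\bullet y_1)\bullet y_3=2\lambda y_1,\\
w_2\bullet w_3=(y_3\bullet y_1)\bullet w_3&=n(y_3,w_3)y_1-(w_3\bullet y_1)\bullet y_3=cy_1-\lambda w_1,
\end{align*}
and the same equations with the indices permuted cyclically. So, for $a\in\FF$,
\[
\beta(ay+w)=(2a\lambda+c)y+(a^2-\lambda)w,\qquad n(ay_i+w_i)=a^2\lambda+ac+\lambda^2.
\]
The cubic equation $a^3-3\lambda a=c$ has a root $a\in\FF$. We may assume that $a^2\ne\lambda$, for
otherwise $-2a$ is also a root, and its square is $4\lambda$. Substituting for $c$, we find
\[
\beta(ay+w)=(a^2-\lambda)(ay+w),\qquad n(ay_i+w_i)=(a^2-\lambda)^2.
\]
Thus $(ay+w)/(a^2-\lambda)$ is a unit idempotent in $V_e$.
\end{proof}

\begin{proposition}\label{pr:existence}
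Every Type~III grading on a twisted composition of rank $8$ over $\FF$ is isomorphic to a Cayley grading.
\end{proposition}

\begin{proof}
By Lemmas \ref{le:orbit} and \ref{le:idempotent}, we may conjugate the pair $(\sigma,\eta)$ so that
$\sigma$ and all $\eta(\chi)$ fix $\one$. Conjugating further by a power of $\theta$, we may assume that
$\pi(\sigma)=\pi(\tau)$. By Lemma~\ref{le:orbit} and \eqref{eq:h}, the pair then has the form
\eqref{eq:model}, for an antilinear involutive automorphism $\iota$ of $\cO$ and a homomorphism
$\eta_\cC\colon\wh G\to\Aut(\cO)$. Condition \eqref{eq:real} for $(\sigma,\eta)$ gives the same
condition for $(\iota,\eta_\cC)$. So $\eta_\cC$ defines a grading on the Cayley algebra $\cC=\cO^\iota$.
\end{proof}

\subsection{The isomorphism problem}\label{ss:iso}

Fix $h$ of order $3$ and let $H=\langle h\rangle$. For $k\in H$ write $\gamma k=(g_1k,g_2k,g_3k)$;
this triple again has product $e$.

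\begin{df}
Two $G$-graded Cayley algebras are \emph{$H$-related} if they are isomorphic, or if their gradings are
isomorphic to $\Gamma(\gamma)$ and $\Gamma(\gamma k)$ for some $\gamma$ and some $k\in H$.
\end{df}

By Proposition~\ref{pr:Cayley}(3), this is an equivalence relation.

\begin{lemma}\label{le:shift}
Take a good basis of $\OO_s$ and let $p=\omega E_1+\omega^2E_2\in\cO$. Then, for any $\gamma$, the map
$m_p$ is an isomorphism from $\Gamma(\Gamma(\gamma h^2),h)$ to $\Gamma(\Gamma(\gamma),h)$, and
$m_p(\one)=(p,p,p)$.
\end{lemma}

\begin{proof}
We have $n(p)=1$ and $\bar p=\omega^2E_1+\omega E_2$. The multiplication table shows that $m_p$ acts by
\[
E_1\xi^j\mapsto\omega E_1\xi^j,\quad E_2\xi^j\mapsto\omega^2E_2\xi^j,\quad
u_i\xi^j\mapsto u_i\xi^{j+2},\quad v_i\xi^j\mapsto v_i\xi^{j+1}.
\]
This gives the assertions about degrees and about $m_p(\one)$. The antilinear map $\sigma$ exchanges
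$E_1\xi^j$ with $E_2\xi^j$ and changes the signs of $u_i\xi^j$ and $v_i\xi^j$, so it commutes with $m_p$.
\end{proof}

\begin{proposition}\label{pr:iso}
The gradings $\Gamma(\Gamma_\cC,h)$ and $\Gamma(\Gamma_{\cC'},h')$ are isomorphic if and only if
$\langle h'\rangle=H$ and $\Gamma_\cC$, $\Gamma_{\cC'}$ are $H$-related.
\end{proposition}

\begin{proof}
Conjugation by $\tau$ replaces $h$ with $h^{-1}$ in \eqref{eq:model}. Together with
Lemma~\ref{le:shift}, this proves sufficiency.

Conversely, suppose that the gradings are isomorphic. We know that $\langle h'\rangle=H$, so we may take
$h'=h$. We may also replace $\Gamma_\cC$ and $\Gamma_{\cC'}$ by $H$-related gradings.
If $\cC_h\ne0$, then by Proposition~\ref{pr:Cayley} we have $\Gamma_\cC\simeq\Gamma(\gamma)$ with some
$g_i\in H$. So $\Gamma_\cC$ is $H$-related to a grading $\Gamma(e,g,g^{-1})$, which either is isomorphic
to $\Gamma(e,h,h^2)$ or has no component of degree $h$. The same applies to $\cC'$. If both gradings are
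$H$-related to $\Gamma(e,h,h^2)$, there is nothing to prove. By symmetry, we may therefore assume that
$\cC_h=0$, and hence also $\cC_{h^2}=0$.

Let $\varphi\in A$ be an isomorphism from $\Gamma(\Gamma_{\cC'},h)$ to $\Gamma(\Gamma_\cC,h)$.
Then $\varphi(\one)$ is a unit idempotent in $V_e$. By \eqref{eq:components}, $\varphi(\one)=(p,p,p)$
with $p\in\FF1\oplus\bi\,\cC^0_e$, where $n(p)=1$ and $p^2=\bar p$. Writing $t=n(p,1)$, the last
equation reads $tp-1=t-p$. So $p=1$ or $t=-1$.

If $p=1$, then $\varphi=f\rho$ as in Lemma~\ref{le:orbit}. Comparing the factors in \eqref{eq:model},
we see that $f$ conjugates $(\iota',\eta_{\cC'})$ to $(\iota,\eta_\cC)$. Thus
$\Gamma_{\cC'}\simeq\Gamma_\cC$.

If $t=-1$, write $p=(-1+\sqrt3\,\bi u)/2$ with $u\in\cC^0_e$. From $n(p)=1$ we get $n(u)=-1$, that is,
$u^2=1$. So $E_1=(1+u)/2$ and $E_2=(1-u)/2$ are nonzero idempotents in $\cC_e$, and
$p=\omega E_1+\omega^2E_2$. By Proposition~\ref{pr:Cayley}(1), $\Gamma_\cC=\Gamma(\gamma)$ relative to a
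good basis beginning with $E_1,E_2$. By Lemma~\ref{le:shift}, $m_p^{-1}\varphi$ is an isomorphism onto
$\Gamma(\Gamma(\gamma h^2),h)$ that fixes $\one$. The previous case now gives
$\Gamma_{\cC'}\simeq\Gamma(\gamma h^2)$.
\end{proof}

\section{Type III gradings on real forms of $D_4$}\label{s:Lie}

\subsection{Classification up to isomorphism}

We first describe the graded Lie algebra $\cL=\frg^{\Ad\,\sigma}$ attached to the pair \eqref{eq:model}.
The involution $\sigma$ preserves the first factor of $W$, and its fixed space there is
$V_0=\FF1\oplus\bi\,\cC^0$. So the first projection identifies $\cL$ with $\frso(V_0,n)$. The space $V_0$
has inertia $(1,7)$ for $\cC=\OO$ and $(5,3)$ for $\cC=\OO_s$.

For $x\in\cC^0$, let $L_x$ and $R_x$ be the multiplications by $x$ on the left and on the right, and put
$\ad_x=L_x-R_x$ and $T_x=L_x+R_x$. Differentiating $m_a$ at $a=1$ shows that $(-T_x,R_x,L_x)\in\frg$.
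Since $\Ad\,\theta$ sends $(d_1,d_2,d_3)$ to $(d_2,d_3,d_1)$, we obtain eigenvectors of $\Ad\,\theta$
with eigenvalues $\omega^{\pm1}$ and first components
\[
-T_x+\omega^{\mp1}R_x+\omega^{\pm1}L_x
=\pm\tfrac{\sqrt3}{2}\,\bi\,\bigl(\ad_x\pm\sqrt3\,\bi\,T_x\bigr).
\]
The operators $\ad_x\pm\sqrt3\,\bi\,T_x$ preserve $V_0$. They depend on $x$ linearly, equivariantly under
automorphisms, and injectively (evaluate at $1$). The triples $(d,d,d)$ with $d\in\Der(\cC)$ are fixed by
$\Ad\,\theta$. As $14+7+7=28$, we conclude that
\begin{equation}\label{eq:Lie}
\begin{split}
\cL_g=\Der(\cC)_g&\oplus\{\ad_x+\sqrt3\,\bi\,T_x\mid x\in\cC^0_{gh^2}\}\\
&\oplus\{\ad_x-\sqrt3\,\bi\,T_x\mid x\in\cC^0_{gh}\}.
\end{split}
\end{equation}
We denote this grading by $\Gamma(\Gamma_\cC,h)$ as well. The labels in the next theorem are those of
\cite{EK18}.

\begin{theorem}\label{th:main}
Let $\FF$ be a real closed field and let $G$ be an abelian group. Every Type~III $G$-grading on an
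$\FF$-form of $\frso_8(\KK)$, or on a twisted composition of rank $8$ over $\FF$, is isomorphic to the
grading $\Gamma(\Gamma_\cC,h)$ given by \eqref{eq:Lie} or \eqref{eq:components}, respectively, where
$h\in G$ has order $3$ and $\Gamma_\cC$ is one of the following:
\begin{itemize}
\item $\Gamma(T,1)$ on $\OO$, with $|T|=8$, $4$, $2$ or $1$\quad\textup{(items 1.a, 2.a, 4.a, 8.a)};
\item $\Gamma(T,\mu)$ on $\OO_s$, with $\mu\ne1$ and $|T|=8$, $4$ or $2$\quad\textup{(items 1.b, 2.b, 4.b)};
\item $\Gamma(g_1,g_2,g_3)$ on $\OO_s$, with all $g_i\notin\langle h\rangle$\quad\textup{(item 2.c)};
\item $\Gamma(e,g,g^{-1})$ on $\OO_s$, with $g\notin\langle h\rangle$\quad\textup{(item 4.c)};
\item $\Gamma(e,e,e)$ or $\Gamma(e,h,h^2)$ on $\OO_s$\quad\textup{(items 8.b, 8.c)}.
\end{itemize}
The Lie algebra is $\frso_{7,1}(\FF)$ if $\cC=\OO$, and $\frso_{5,3}(\FF)$ if $\cC=\OO_s$.

Two gradings on this list are isomorphic if and only if they belong to the same item,
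$\langle h\rangle=\langle h'\rangle$, and the remaining parameters satisfy the applicable condition:
\begin{itemize}
\item $(T,\mu)=(T',\mu')$ for the gradings $\Gamma(T,\mu)$;
\item $g'\in\{g,g^{-1}\}$ in item \textup{4.c};
\item $g_i'=g_{\rho(i)}^k h^j$ for $i=1,2,3$, with some $\rho\in S_3$, $k\in\{\pm1\}$ and
$j\in\{0,1,2\}$, in item \textup{2.c}.
\end{itemize}
\end{theorem}

\begin{proof}
By Propositions \ref{pr:lifting}, \ref{pr:existence} and \ref{pr:iso}, the isomorphism classes correspond
to a subgroup $H=\langle h\rangle$ of order $3$ together with a class of $H$-related graded Cayley
algebras. By Proposition~\ref{pr:Cayley}, these classes are given by the parameters $(T,\mu)$, and by the
triples $\gamma$ up to $\sim$ and multiplication by $H$.

The number of entries of $\gamma$ that lie in $H$ is an invariant of the class, and it equals $0$, $1$ or
$3$. If it is $0$, we are in item 2.c. If it is $1$, exactly one of the triples $\gamma k$ has an entry
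$e$, and we are in item 4.c. If it is $3$, the entries are all equal or all distinct, which gives items
8.b and 8.c.
\end{proof}

\subsection{Fine gradings}

Fix a nontrivial homomorphism $\mu_0\colon\ZZ_2^3\to\{\pm1\}$, and let
$\gamma_0=\bigl((1,0),(0,1),(-1,-1)\bigr)$, a triple in $\ZZ^2$. With $h$ a generator of the factor
$\ZZ_3$, consider the gradings
\[
\Delta_1=\Gamma(\Gamma(\ZZ_2^3,1),h),\quad
\Delta_2=\Gamma(\Gamma(\ZZ_2^3,\mu_0),h),\quad
\Delta_3=\Gamma(\Gamma(\gamma_0),h)
\]
by the groups $U_1=U_2=\ZZ_2^3\times\ZZ_3$ and $U_3=\ZZ^2\times\ZZ_3$.

\begin{theorem}\label{th:fine}
Up to equivalence, $\frso_{7,1}(\FF)$ has exactly one fine grading of Type~III, namely $\Delta_1$, and
$\frso_{5,3}(\FF)$ has exactly two, namely $\Delta_2$ and $\Delta_3$. The universal group of $\Delta_i$ is
$U_i$. The same holds for the twisted compositions associated with $\OO$ and $\OO_s$, respectively.
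\end{theorem}

\begin{proof}
Every $\Gamma(\gamma)$ is induced from $\Gamma(\gamma_0)$. Given $(T,\mu)$, there is a surjection
$\alpha\colon\ZZ_2^3\to T$ with $\mu\alpha\in\{1,\mu_0\}$, because $\Aut(\ZZ_2^3)$ is transitive on the
nontrivial characters. By Proposition~\ref{pr:Cayley}(2), $\alpha$ induces $\Gamma(T,\mu)$ from
$\Gamma(\ZZ_2^3,\mu\alpha)$. Hence, by Theorem~\ref{th:main}, every Type~III grading is induced, up to
isomorphism, from some $\Delta_j$. In particular, a fine one is equivalent to some $\Delta_j$.

Now let $\Delta$ be any refinement of $\Delta_i$, proper or not, realized over its universal group $U$.
Then $\Delta_i$ is induced from $\Delta$ by a homomorphism $U\to U_i$. This is surjective, since
\eqref{eq:Lie} or \eqref{eq:components} shows that the support of $\Delta_i$ generates $U_i$.
The image of $\wh U$ in $S_3$ is abelian and contains $A_3$, so $\Delta$ has Type~III. Thus $\Delta$ is
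induced, up to isomorphism, from some $\Delta_j$ by a homomorphism $U_j\to U$. This too is surjective,
since the support of $\Delta$ generates $U$.

Neither of the groups $\ZZ_2^3\times\ZZ_3$ and $\ZZ^2\times\ZZ_3$ maps onto the other, and their
surjective endomorphisms are bijective. So the composite $U_j\to U\to U_i$ is an isomorphism, and then so
is $U\to U_i$. Therefore $\Delta_i$ is fine, with universal group $U_i$. Finally, $\Delta_2$ and
$\Delta_3$ are not equivalent, because their universal groups differ.
\end{proof}

\begin{remark}
With the factor $\ZZ_3$ omitted, the same argument shows that the fine gradings on the Cayley algebras,
and hence on the $\FF$-forms of $G_2$, are given up to equivalence by $\Gamma(\ZZ_2^3,1)$,
$\Gamma(\ZZ_2^3,\mu_0)$ and $\Gamma(\gamma_0)$, in agreement with \cite{CDM10} and \cite{EK18}.
\end{remark}

\end{document}
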